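\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\OB}{\mathcal{OB}}
\newcommand{\Br}{\mathcal Br}
\newcommand{\Pa}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oW}{\overline W}
\newcommand{\oZ}{\overline Z}
\DeclareMathOperator{\Rep}{Rep}
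\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Deformation cohomology of Deligne categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deligne categories interpolate the representation categories of the general linear, orthogonal and symmetric groups.
Here we compute their deformation cohomology, in all degrees and for every value of the parameter.
It is an exterior algebra, strictly larger than the algebra of exterior invariants of the Lie algebra.
We use the answer to classify the formal deformations of these categories as monoidal categories, with no braiding or pivotal structure assumed.
\end{abstract}
\tableofcontents

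\section{Introduction}

The ways in which a monoidal structure can vary are governed by the deformation, or Davydov-Yetter, cohomology \cite{cy,da,ye}.
For representations of a Lie algebra $\g$ it is the algebra of invariants $\Lambda^*(\g)^\g$ \cite{dr,da}.
For the free symmetric category on one object Davydov and Elbehiry \cite{de} found it to be $\Lambda(e_1,e_3,e_5,\dots)$, the stable form of the invariants of $\mathfrak{gl}_N$.

This paper determines the deformation cohomology, and the deformations, of Deligne's categories $\Rep(GL_t)$, $\Rep(O_t)$ and $\Rep(S_t)$ \cite{dl}.
Some deformations are evident: the parameter $t$ can move, and the first two categories can be quantised.
Whether there are others has been known only in part.
Snyder and Spencer \cite{ss} proved recently that for $t\ne0$ every \emph{ribbon} deformation of $\Rep(S_t)$ comes from varying $t$.
They report that Etingof and Snowden have extended this to oligomorphic categories, in work \cite{es} which we have not seen.
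For the classical series there are the reconstruction theorems of Kazhdan and Wenzl \cite{kw} and of Tuba and Wenzl \cite{tw}.
These concern semisimple categories over a field, and the second assumes a braiding.
Snyder and Spencer expect such arguments to describe the pivotal deformations of quantum group categories of classical types, and do not pursue this.
To our knowledge the deformation cohomology has not been computed for any of the three families, even for generic $t$, and their deformations as bare monoidal categories have not been classified.

We show that for every $t$
\begin{align*}
H^*(\Rep(GL_t))&\ \simeq\ \Lambda(e_1,e_3,e_5,\dots)\ot\Lambda(f_3,f_5,f_7,\dots),\\
H^*(\Rep(O_t))&\ \simeq\ \Lambda(e_3,e_7,e_{11},\dots)\ot\Lambda(f_3,f_7,f_{11},\dots),\\
H^*(\Rep(S_t))&\ \simeq\ \Lambda(f_3),
\end{align*}
where $e_m$ and $f_m$ have degree $m$ (theorems \ref{brc} and \ref{pac}).
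The classes $e_m$ are the expected exterior invariants.
The classes $f_m$ are not seen by the Lie algebra.
When the category is semisimple, in particular when $t$ is not an integer, $H^*$ is the Davydov-Yetter cohomology.
For the remaining $t$ the composition of morphisms can be deformed too.
There $H^*$ stands for the cohomology of the double complex which takes this into account, and we make no claim about its subcomplex of natural endomorphisms.

As an application we prove that each of the three categories has a universal monoidal deformation (theorem \ref{uni}).
For $\Rep(S_t)$ it is the family obtained by varying $t$.
So there is no formal quantum deformation of $\Rep(S_t)$, braided or not, and $t=0$ is no exception.
For $\Rep(GL_t)$ and $\Rep(O_t)$ it is a smooth two-parameter family, the one underlying the HOMFLY-PT and the Kauffman polynomial respectively.

The method comes from \cite{de}, which in turn develops an idea of Drinfeld \cite[proposition 2.2]{dr}.
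In \cite{de} the deformation complex is filtered by the number of strands.
Its graded pieces, the horizontal complexes, are related to the cochains of a simplicial cube modulo its boundary, and so have cohomology in the top degree only.
In a Deligne category strands can turn back, and we have to work with words in free groups instead of free monoids.
The horizontal complexes now come from cubes with some diagonal hyperplanes removed.
Their homology is still concentrated in the top degree, where it has a basis of chambers.
Two of the possible chambers are empty in each even dimension, and this produces the classes $f_m$.
For $\Rep(S_t)$ words are replaced by graphs, and the cube by a contractible simplicial set of subgroups of free groups.

Throughout $k$ is a field of characteristic zero.
Tensor categories are small $k$-linear monoidal categories, with unit object $\one$ and $\End(\one)=k$.
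We write $\Kar(\C)$ for the additive Karoubi envelope, $X^\vee$ for the dual object, $S^*$ for the symmetric algebra, and $C_*$ for the normalised chain complex.

\section{Deformation cohomology of tensor categories}

\subsection{The deformation complex}

Let $\C$ be a strict tensor category.
The linear category $\C^{\ot n}$ has $n$-tuples $U=(U_1,\dots,U_n)$ as objects, and its spaces of morphisms are tensor products of those of $\C$.
Put $|U|=U_1\ot\dots\ot U_n$.
For a string $\mathbf U=(U^0,\dots,U^q)$ of objects of $\C^{\ot n}$ put
$$\C[\mathbf U]=\C^{\ot n}(U^1,U^0)\ot\dots\ot\C^{\ot n}(U^q,U^{q-1}),\qquad
E^{n,q}=\prod_{\mathbf U}\Hom_k\big(\C[\mathbf U],\C(|U^q|,|U^0|)\big).$$
Thus $E^{n,*}$ is a Hochschild complex of $\C^{\ot n}$. Denote its differential by $\delta$.

There are coface maps $\partial_0,\dots,\partial_{n+1}:E^{n,q}\to E^{n+1,q}$ commuting with $\delta$.
For $1\le i\le n$ the map $\partial_i$ is the restriction along the functor which multiplies the factors $i$ and $i+1$.
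Further,
$$(\partial_0a)(f_1\ot f_1',\dots,f_q\ot f_q')=(f_1\circ\dots\circ f_q)\ot a(f'_1,\dots,f'_q)$$
for morphisms $f_j$ of $\C$ and $f'_j$ of $\C^{\ot n}$, and $\partial_{n+1}$ is the mirror image of $\partial_0$.
With $\partial=\sum_i(-1)^i\partial_i$ we get a double complex.
Its total cohomology is the \emph{deformation cohomology} $H^*(\C)$.
The tensor product of values $E^{m,q}\ot E^{n,q}\to E^{m+n,q}$ and the Alexander-Whitney map in $q$ give the $\cup$-product.
The column $n=0$ splits off and contributes only $H^0(\C)=k$.
Complexes of this kind were introduced in \cite{el,ps,pt}.

\begin{remark}
The kernel of $\delta$ on $E^{n,0}$ consists of the natural endomorphisms of $U\mapsto|U|$, and these form the Davydov-Yetter complex.
If $\Kar(\C)$ is semisimple then the columns $E^{n,*}$ have no higher cohomology, so $H^*(\C)$ is the Davydov-Yetter cohomology.
Hochschild cohomology is Morita invariant, so in all cases $\C$ and $\Kar(\C)$ have the same $H^*$.
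\end{remark}

\subsection{Universal deformations}

Let $A$ be a finite dimensional commutative local $k$-algebra with maximal ideal $\m$ and $A/\m=k$.
A \emph{deformation} of $\C$ over $A$ is an $A$-linear monoidal category with modules of morphisms $\C(U,V)\ot A$ and with the same objects, tensor product of objects and identity morphisms as $\C$.
Its composition, tensor product of morphisms and associator must reduce modulo $\m$ to those of $\C$.
Tensoring with $\one$ remains an equivalence, so the unit needs no separate attention \cite[definition 2.1.1]{egno}.
An \emph{equivalence} of deformations is an $A$-linear monoidal functor which is the identity on objects and reduces to the identity monoidal functor.
Conjugation by a family of automorphisms $a_U\equiv1_U$ is an \emph{inner} autoequivalence.

Let $J\subset\m$ be an ideal with $\m J=0$, and let two deformations coincide modulo $J$.
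The differences of their compositions, tensor products and associators form, with suitable signs, an element of $(E^{1,2}\oplus E^{2,1}\oplus E^{3,0})\ot J$.
It is a cocycle.
Indeed, the four components of its differential vanish by associativity of the composition, functoriality of the tensor product, naturality of the associator and the pentagon axiom.
In the same way, an equivalence which is the identity modulo $J$ is a cochain in $(E^{1,1}\oplus E^{2,0})\ot J$ bounding this cocycle.
Coboundaries of elements of $E^{1,0}\ot J$ give inner autoequivalences.

In particular a formal deformation $\F$ over $R=k[[s_1,\dots,s_r]]$ has a linear \emph{Kodaira-Spencer map} $k^r\to H^3(\C)$.
We call $\F$ \emph{universal} if, for every $A$, the assignment $\rho\mapsto\rho^*\F$ is a bijection from local homomorphisms $R\to A$ to equivalence classes of deformations over $A$.
The following is a standard argument of deformation theory.

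\begin{lem}\label{ks}
If $H^2(\C)=0$ and the Kodaira-Spencer map of $\F$ is bijective, then $\F$ is universal.
\end{lem}
\begin{proof}
Use induction on $\dim A$, and choose $J\ne0$ with $\m J=0$.
Let $\E$ be a deformation over $A$.
Its reduction modulo $J$ is equivalent to one induced from $\F$.
Lift the inducing homomorphism to $\rho:R\to A$.
Lift also the linear maps and the tensor constraints of the equivalence, and transport the structure of $\E$ along them.
Now $\E$ and $\rho^*\F$ coincide modulo $J$, and their difference has a class in $H^3(\C)\ot J$.
Changing the $\rho(s_i)$ by elements of $J$ changes this class by their Kodaira-Spencer image, so we can make it zero.
This proves surjectivity.

Since $H^2(\C)=0$ and inner autoequivalences lift, the same induction shows that all autoequivalences of a deformation are inner.
Suppose that $\rho^*\F$ and $\rho'^*\F$ are equivalent.
By induction $\rho\equiv\rho'$ modulo $J$.
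The equivalence reduces modulo $J$ to an inner autoequivalence, so it can be corrected to be the identity modulo $J$.
Then the Kodaira-Spencer image of $\rho-\rho'$ is zero, and $\rho=\rho'$.
\end{proof}

\subsection{The bar complex of a symmetric category}

Now let $\C$ be rigid and symmetric, with finite dimensional spaces of morphisms.
We work with linear presheaves on $\C$, with the Day tensor product, and regard objects of $\Kar(\C)$ as projective presheaves.
Put
$$B_{n,q}(Y)=\bigoplus_{\mathbf U}\C[\mathbf U]\ot\C(Y\ot|U^0|,|U^q|).$$
Thus $B_{n,*}(Y)$ is the Hochschild chain complex of $\C^{\ot n}$ with coefficients in the bimodule
$$M_Y(U,V)=\C(Y\ot|U|,|V|).$$
The presheaf $B_{n,q}=B_{1,q}^{\ot n}$ is a direct sum of the representable presheaves $|U^q|\ot|U^0|^\vee$.
The pairing $\langle a,f\ot u\rangle=\tr_{|U^0|}(a(f)\circ u)$ identifies $E^{n,q}$ with $\Hom(B_{n,q},\one)$.
The cofaces are dual to face maps $d_i:B_{n,q}\to B_{n-1,q}$.
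The inner faces multiply two neighbouring factors.
The two outer faces compose the morphisms in the first, respectively the last, factor and take the partial trace over that factor.

Let $B_n=H_0(B_{n,*})$.
Explicitly, $B_n(Y)$ is the quotient of $\bigoplus_UM_Y(U,U)$ by the relations
\begin{equation}\label{sli}
|f|\circ u\ \sim\ u\circ(1_Y\ot|f|),\qquad u\in M_Y(U,V),\quad f\in\C^{\ot n}(V,U).
\end{equation}
The presheaf $\cO=B_1$ is a commutative algebra under the tensor product of morphisms, augmented by the trace.
We have $B_n=\cO^{\ot n}$, and $B_*$ is the bar construction of $\cO$.
Its homology $T=H_*(B_*)$ is a graded commutative algebra under the shuffle product.

\begin{prop}\label{red}
Suppose that $H_q(B_{n,*})=0$ for all $n$ and all $q>0$.
Suppose also that $T\simeq\Lambda(P)$ is the free graded commutative algebra on objects $P_m\in\Kar(\C)$ placed in odd degrees $m$.
Then $H^*(\C)\simeq\Hom(\one,\Lambda(P^\vee))$ as a graded algebra.
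\end{prop}
\begin{proof}
The complex $\Tot B_{*,*}$ is bounded below, consists of projectives, and is quasi-isomorphic to $B_*$.
Its homology $T$ is projective, so it is homotopy equivalent to $T$.
Hence $H^*(\C)=\Hom(T,\one)=\Hom(\one,T^\vee)$, with the dual taken in each degree.

By the Eilenberg-Zilber theorem $B_{m,*}\ot B_{n,*}$ is homotopy equivalent to $B_{m+n,*}$, and so it resolves $B_m\ot B_n$.
Therefore $H_*(B_*\ot B_*)=T\ot T$, and likewise for more factors.
Deconcatenation thus makes $T$ a connected commutative graded Hopf algebra.
The $\cup$-product is dual to its coproduct.

The dual Hopf algebra $T^\vee$ is cocommutative, and its object of primitives is $P^\vee$.
Commutators of primitives are primitive and of even degree, so they vanish.
We get a homomorphism $\Lambda(P^\vee)\to T^\vee$.
As in the proof \cite{pa} of the Cartier-Milnor-Moore theorem, the convolution logarithm $\pi$ of the identity of $T^\vee$ takes values in the primitives.
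The identity $\mathrm{id}=\exp(\pi)$ then gives a section of our homomorphism.
In each degree its source and target are isomorphic objects with finite dimensional endomorphism algebras.
So it is an isomorphism.
\end{proof}

\section{Diagram categories and their bar complexes}

\subsection{Reduced diagrams}

Fix $t\in k$.
Objects of the \emph{partition category} $\Pa_t$ are words in one letter $X$.
We call the letters of a word its points.
Morphisms are linear combinations of \emph{diagrams}, that is, of partitions of the points of the source and the target into blocks.
Diagrams are composed by gluing, and each closed component is replaced by the scalar $t$.
In the \emph{Brauer category} $\Br_t$ all blocks have two points, and are drawn as strands.
In the \emph{oriented Brauer category} $\OB_t$ objects are words in $X$ and $X^\vee$, and strands are oriented accordingly.
These categories are strict, rigid and symmetric.
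The Karoubi envelopes of $\OB_t$, $\Br_t$, $\Pa_t$ are $\Rep(GL_t)$, $\Rep(O_t)$, $\Rep(S_t)$.
They are semisimple when $t\notin\Z$, and the last one is so when $t\notin\Z_{\ge0}$ \cite{dl}.
From now on $\C$ is one of the three diagram categories.

Call a diagram $Y\ot|U|\to|V|$ \emph{reduced} if no block contains two points of the same $U_i$ or two points of the same $V_i$, and no block consists of a single point of some $U_i$ or $V_i$.
The next proof uses the triangular structure of diagram categories, for which see \cite{sas}.

\begin{lem}\label{tri}
We have $H_q(B_{n,*})=0$ for $q>0$.
The space $B_n(Y)$ has a basis consisting of the reduced diagrams $Y\ot|U|\to|U|$, taken up to permutations of the points inside each $U_i$.
\end{lem}
\begin{proof}
Call a diagram upward if each block has at most one point in the source and at least one point in the target.
Downward diagrams are the reflections of upward ones.
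Let $\U,\D,\cS\subset\A=\C^{\ot n}$ be the subcategories spanned by tuples of upward, downward and permutation diagrams.
The category $\cS$ is semisimple.
A diagram factors as a downward one followed by an upward one, uniquely up to a permutation in the middle.
So $\A=\U\ot_\cS\D$, and $\A$ is projective as a left $\U$-module and as a right $\D$-module.

Let $M^{red}\subset M_Y$ be the span of reduced diagrams.
Given a diagram in $M_Y$, delete the blocks lying entirely inside one $U_i$ or one $V_i$.
For each remaining block merge its points in $U_i$ to one point, and its points in $V_i$ to one point.
The result is reduced.
The original diagram is recovered from it, without closed components, by composing with elements of $\D$ and $\U$, and these are unique up to permutations.
So $M_Y=\U\ot_\cS M^{red}\ot_\cS\D$ is a projective $(\U,\D)$-bimodule.

Filter the bimodule $\A$ by the total number $r$ of blocks joining the source to the target.
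The $r$-th graded piece is $\A\ot_\D\cS_r\ot_\U\A$.
Here $\cS_r$ is the part of $\cS$ on objects with $r$ points, and non-invertible diagrams act on it by zero.
By the projectivity of $\A$
$$\Tor_q^{\A\ot\A^{op}}(\A\ot_\D\cS_r\ot_\U\A,\,M_Y)=\Tor_q^{\D\ot\U^{op}}(\cS_r,\,M_Y).$$
This is zero for $q>0$.
For $q=0$ it is $\cS_r\ot_{\cS\ot\cS^{op}}M^{red}$, the span of the reduced diagrams with $U=V$ having $r$ points, modulo permutations.
Both statements follow by induction on $r$ and passage to the union.
\end{proof}

\subsection{Diagrams and free groups}

Let $F_n$ be the free group on $g_1,\dots,g_n$.
These groups form a simplicial group, Milnor's free group on the simplicial circle \cite{mi}.
The face $d_0$ kills $g_1$, the face $d_n$ kills $g_n$, and for $0<i<n$ the face $d_i$ identifies $g_i$ with $g_{i+1}$.
The surviving generators are renumbered in order.
Degeneracies are given by the order preserving embeddings of the sets of generators.
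We need the following simplicial objects.
\begin{itemize}
\item $W_n=k[F_n]$ is the space of words.
\item $Z_n$ is the span of the conjugacy classes of $F_n$ modulo the class of $1$.
Inversion defines an involution $\iota$ on $W$ and on $Z$. The coinvariants in $Z$ are denoted by $Z_\iota$.
\item For a finite set $b$, $M_n(b)$ is the set of isomorphism classes of transitive $F_n$-sets $S$ with finitely generated stabilisers, equipped with a map $b\to S$.
Faces and degeneracies are given by induction along the homomorphisms above.
\item $G_n$ is the span of $M_n(\emptyset)$ modulo the class of the free orbit.
\end{itemize}

\begin{prop}\label{hol}
There are isomorphisms of simplicial vector spaces
\begin{align*}
B_*(Y)&\simeq S^*(Z)\ot\bigoplus_\pi\bigotimes_{b\in\pi}W &&\text{for }\OB_t,\\
B_*(Y)&\simeq S^*(Z_\iota)\ot\bigoplus_\pi\bigotimes_{b\in\pi}W &&\text{for }\Br_t,\\
B_*(Y)&\simeq S^*(G)\ot\bigoplus_\pi\bigotimes_{b\in\pi}k[M(b)] &&\text{for }\Pa_t.
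\end{align*}
Here $\pi$ runs over the diagrams $Y\to\one$ and $b$ over the blocks of $\pi$.
In the second case a direction is chosen on each strand $b$.
\end{prop}
\begin{proof}
Close up a diagram $u:Y\ot|U|\to|U|$ by drawing an arrow labelled $g_i$ from each point of $U_i$ in the target to the same point in the source.

In a Brauer category the result is a $1$-manifold with boundary $Y$.
Read $g_i$ or $g_i^{-1}$ on passing an arrow forwards or backwards.
This labels the intervals by elements of $F_n$.
It labels the circles by conjugacy classes, defined up to inversion in the unoriented case.
Replace each circle with trivial label by $t$.
The relation \eqref{sli} slides arrows along strands and creates or cancels pairs of opposite arrows, so it preserves the result.
Reduced diagrams are those with reduced words on the intervals and non-empty cyclically reduced words on the circles.
By lemma \ref{tri} the labelled $1$-manifolds without trivial circles form a basis of $B_n(Y)$.

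In $\Pa_t$ the result is a graph whose vertices are the blocks of $u$, marked by the points of $Y$.
It presents a marked $F_n$-set, generated by the vertices, with a relation $g_iv=w$ for each arrow $v\to w$ labelled $g_i$.
Replace each unmarked free orbit by $t$.
Both sides of \eqref{sli} can be presented with the blocks of $u$ and the blocks of $f_1,\dots,f_n$ as generators.
The two presentations differ by the substitution $v\mapsto g_iv$ for the blocks $v$ of $f_i$.
So the result is again well defined.
A diagram is reduced exactly when each vertex has at most one incoming and at most one outgoing arrow with each label, and each unmarked vertex has valency at least two.
These are the core graphs of Stallings \cite{st}.
The Schreier graph of the presented set is obtained from such a graph by attaching trees.
The graph is recovered as the union of the marked vertices, the reduced paths between marked vertices, and the non-trivial cyclically reduced closed paths.
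Every finitely presented marked $F_n$-set without unmarked free orbits arises in this way.
By lemma \ref{tri} the isomorphism classes of these sets form a basis of $B_n(Y)$.

The inner faces of $B_*$ identify two labels, and the outer faces contract the arrows with the first or the last label.
These operations are induced by the faces of $F_*$, and the same holds for degeneracies.
They preserve the decomposition into components.
Finally, $B_n(\one)$ is the polynomial algebra on the non-trivial closed components $[w]$.
In the generators $[w]-t$, which vanish on the trivial component, all faces and degeneracies are linear.
This gives the symmetric algebras.
\end{proof}

\begin{remark}
These bases are familiar from stable invariant theory: traces of words for the classical groups \cite{pr}, and counts of fixed points of subgroups for the symmetric groups \cite{pp}.
For an algebraic group the analogue of $B_*$ computes the representation homology of the $2$-sphere \cite{bry}.
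Stable representation homology is related to free loop spaces in \cite{br}.
\end{remark}

\section{Brauer categories}

Here we compute the homology of $W$ and $Z$, and deduce the deformation cohomology of $\OB_t$ and $\Br_t$.

\subsection{Cubes with diagonals}

Let $I^m$ be the simplicial $m$-cube.
The non-degenerate $n$-simplices which do not lie in $\partial I^m$ correspond to surjections $i:\{1,\dots,m\}\to\{1,\dots,n\}$.
The interior of such a simplex consists of the points whose coordinates $x_j$ are ordered in the same way as the numbers $i(j)$.
Inner faces merge two neighbouring values of $i$, and the outer faces lie in $\partial I^m$.
For a set $c$ of pairs of distinct indices let $D_c\subset I^m$ be the union of $\partial I^m$ and of the diagonals $x_j=x_l$ with $\{j,l\}\in c$.
The case $c=\emptyset$ of the next lemma is the one used in \cite{de}.

\begin{lem}\label{cub}
The homology of $C_*(I^m,D_c)$ is concentrated in degree $m$.
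The cycles of degree $m$ are the chains
$$\sum_{\sigma\in S_m}\sign(\sigma)\,\phi(\sigma)\,\sigma,$$
where $\phi(\sigma)\in k$ depends only on the comparisons of $\sigma(j)$ with $\sigma(l)$ for $\{j,l\}\in c$.
\end{lem}
\begin{proof}
This is the Borel-Moore homology of $I^m\setminus D_c$.
The latter is a disjoint union of open convex chambers, one for each realisable choice of comparisons.
The fundamental class of a chamber is the sum of the simplices $\sigma$ in it, each taken with its orientation $\sign(\sigma)$.
\end{proof}

\subsection{Words}

Filter $C_*(W)$ by the length of reduced words.
Following \cite{de} we call the $m$-th graded piece the \emph{horizontal complex of depth} $m$.
A word of length $m$ has the form $g_{i(1)}^{\ve_1}\cdots g_{i(m)}^{\ve_m}$ with $\ve\in\{\pm\}^m$.
It is non-degenerate if $i$ is surjective.
It is reduced if $i(j)\ne i(j+1)$ for all $j$ in the set of sign changes
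$$c(\ve)=\{j\ |\ 1\le j<m,\ \ve_j\ne\ve_{j+1}\}.$$
We identify $j$ with the pair $\{j,j+1\}$.
Then the horizontal complex of depth $m$ is $\bigoplus_\ve C_*(I^m,D_{c(\ve)})$.

Let $\oW_m\subset C_m(W)$ be its space of top degree cycles. By lemma \ref{cub} it is spanned by the chains
\begin{equation}\label{cyc}
\sum_{\sigma\in S_m}\sign(\sigma)\,\phi(\sigma)\,g_{\sigma(1)}^{\ve_1}\cdots g_{\sigma(m)}^{\ve_m},
\end{equation}
where $\phi$ is a function of the comparisons at the sign changes.
The boundary of an element of $\oW_m$ is a cycle of filtration at most $m-1$, so $\oW$ is a subcomplex.
The inclusion $\oW\subset C_*(W)$ is a quasi-isomorphism on graded pieces, and hence a quasi-isomorphism.

The shuffle product makes $C_*(W)$ a differential graded algebra.
On the chains \eqref{cyc} it concatenates the sequences $\ve$ and multiplies the functions $\phi$.
So $\oW$ is a subalgebra.
Put
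$$r_m^+=g_1g_2^{-1}g_3g_4^{-1}\cdots,\qquad r_m^-=g_1^{-1}g_2g_3^{-1}g_4\cdots\qquad(m\text{ letters}),$$
and let $V$ be the span of all $r_m^\pm$ with $m\ge1$.

\begin{lem}\label{wor}
The algebra $\oW$ is the tensor algebra of the complex $V$.
The homology of $V$ is one-dimensional, spanned by $x=[g_1]=-[g_1^{-1}]$.
Thus $H_*(W)$ is the tensor algebra $k[x]$.
\end{lem}
\begin{proof}
Write $\chi_j$ for the indicator function of the comparison $\sigma(j)<\sigma(j+1)$.
All choices of comparisons along a line are realisable.
So the chains \eqref{cyc} with $\phi=\prod_{j\in S}\chi_j$, for subsets $S\subset c(\ve)$, form a basis of $\oW_m$.
Cutting at the positions outside $S$ identifies the pairs $(\ve,S)$ with the monomials in the $r_p^\pm$.

An inner face of $r_m^\pm$ cancels two letters and is degenerate. Hence
$$d\,r_1^\pm=0,\qquad d\,r_m^\pm=r_{m-1}^\mp+(-1)^mr_{m-1}^\pm\quad(m\ge2).$$
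For $m\ge2$ the kernel in degree $m$ is spanned by $r_m^+-(-1)^mr_m^-$, which is a boundary.
In degree $1$ the boundaries are spanned by $r_1^++r_1^-$.
\end{proof}

\subsection{Cyclic words}

\begin{prop}\label{nec}
The homology $H_*(Z)$ has a basis
$$a_1,a_3,a_5,\dots,\qquad b_3,b_5,b_7,\dots,\qquad \deg a_m=\deg b_m=m,$$
where $a_m$ is the image of $x^m$.
For odd $m$ the involution $\iota$ acts on $H_m(Z)$ by the scalar $(-1)^{(m+1)/2}$.
\end{prop}
\begin{proof}
Filter $C_*(Z)$ by the length of cyclically reduced words.
Two such words are conjugate exactly when they differ by a rotation.
So the horizontal complex of depth $m$ is the complex of $\Z/m$-coinvariants of $\bigoplus_\ve C_*(I^m,D_{\tilde c(\ve)})$, where
$$\tilde c(\ve)=\{j\in\Z/m\ |\ \ve_j\ne\ve_{j+1}\}.$$
As before, by lemma \ref{cub} the top degree cycles form a subcomplex $\oZ$ quasi-isomorphic to $C_*(Z)$.

Let $L_m$ be the direct sum, over all $\ve$, of the spaces of functions on $\{<,>\}^{\tilde c(\ve)}$.
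Let a rotation act on $L_m$ by rotating the positions and multiplying by its sign as a permutation.
Let $Q_m$ be the space of coinvariants.
Formula \eqref{cyc} defines a surjection $Q_m\to\oZ_m$.
A choice of comparisons is realisable unless it closes up to a directed cycle.
This happens only when $m$ is even, the signs alternate, and all $m$ comparisons are the same.
The rotation by one step exchanges the two alternating sequences, and the rotation by two steps is an even permutation.
So the kernel of $Q_m\to\oZ_m$ is zero for odd $m$.
For even $m$ it has a basis formed by the two functions
$$\delta_<=\prod_{j\in\Z/m}\chi_j,\qquad\delta_>=\prod_{j\in\Z/m}(1-\chi_j),\qquad\text{with }\ve=(+,-,\dots,+,-).$$

The space $L_m$ has a basis of pairs $(\ve,S)$ with $S\subset\tilde c(\ve)$, as in lemma \ref{wor}.
Rotations permute this basis up to sign.
If $S\ne\Z/m$, cutting at the positions outside $S$ gives a cyclic monomial in the $r^\pm_p$.
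The rotation by $p$ steps has sign $(-1)^{p(m-p)}$, which is the Koszul sign of the corresponding cyclic permutation of the factors.
So these basis elements span a subspace of $Q_m$ isomorphic to the degree $m$ part of
$$\oW_\natural=\oW_{>0}/[\oW_{>0},\oW_{>0}]=\bigoplus_{p\ge1}(V^{\ot p})_{\Z/p}.$$
This subspace is all of $Q_m$ for odd $m$.
For even $m$ it is a complement to $k\delta_<$, and expanding the product shows that it contains $\kappa_m=\delta_<-\delta_>$.
Therefore the projection $W\to Z$ induces an exact sequence of complexes
\begin{equation}\label{ses}
0\longrightarrow\bigoplus_{m=2,4,6,\dots}k\,\kappa_m\longrightarrow\oW_\natural\longrightarrow\oZ\longrightarrow0.
\end{equation}
By lemma \ref{wor} the homology of $\oW_\natural$ is $\bigoplus_p(kx^{\ot p})_{\Z/p}$.
It has a basis $x^m$ with $m$ odd.
The left term of \eqref{ses} lies in even degrees.
So the long exact sequence gives $H_m(Z)=0$ for even $m$ and $H_1(Z)=ka_1$.
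For odd $m\ge3$ it gives
$$0\longrightarrow k\,a_m\longrightarrow H_m(Z)\longrightarrow k\,\kappa_{m-1}\longrightarrow0.$$
Take for $b_m$ any preimage of $\kappa_{m-1}$.

The involution $\iota$ is a graded anti-automorphism of $\oW$, and \eqref{ses} is equivariant.
Since $\iota(x)=-x$, it multiplies $x^m$ by $(-1)^m(-1)^{m(m-1)/2}$.
For odd $m$ this equals $(-1)^{(m+1)/2}$.
On $Q_m$ the involution reverses the positions, changes the signs $\ve_j$, interchanges $<$ with $>$, and multiplies by the sign of the reversal.
For even $m$ this preserves $\ve=(+,-,\dots,+,-)$, and the sign of the reversal is $(-1)^{m/2}$.
Hence $\iota(\kappa_m)=-(-1)^{m/2}\kappa_m$.
So for odd $m$ the eigenvalue on $\kappa_{m-1}$ is again $(-1)^{(m+1)/2}$.
\end{proof}

\begin{example}
We have $\kappa_2=r_2^+-r_2^--r_1^+r_1^-$, which in $\oW_\natural$ is the boundary of $r_1^+r_2^+-r_3^+$.
So $H_3(Z)$ has the basis
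$$a_3=3\big([g_1g_2g_3]-[g_2g_1g_3]\big),\qquad b_3=[g_1g_2g_3^{-1}]-[g_2g_1g_3^{-1}].$$
\end{example}

\subsection{Deformation cohomology of Brauer categories}

\begin{thm}\label{brc}
For every $t\in k$ there are isomorphisms of graded algebras
\begin{align*}
H^*(\OB_t)&\ \simeq\ \Lambda(e_1,e_3,e_5,\dots)\ot\Lambda(f_3,f_5,f_7,\dots),\\
H^*(\Br_t)&\ \simeq\ \Lambda(e_3,e_7,e_{11},\dots)\ot\Lambda(f_3,f_7,f_{11},\dots),
\end{align*}
where $\deg e_m=\deg f_m=m$.
\end{thm}
\begin{proof}
Call $m\ge1$ admissible if $m$ is odd in the oriented case, and if $m\equiv3\pmod4$ in the unoriented case.
By propositions \ref{hol} and \ref{nec}, lemma \ref{wor} and the K\"unneth formula
\begin{equation}\label{ty}
T(Y)=\Lambda(a_m,b_m)\ot\bigoplus_\pi\bigotimes_{b\in\pi}k[x],
\end{equation}
where $m$ runs over the admissible numbers and there is no $b_1$.

Put $\g=X\ot X^\vee$ in the oriented case and $\g=\Lambda^2X$ in the unoriented case.
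An interval with a single arrow defines a morphism $\g\to T_1$.
In the unoriented case it factors through $\Lambda^2X$ because reversing the arrow changes $x$ to $-x$.
Each $b_m$ is a morphism $\one\to T_m$.
We get a homomorphism of algebras
\begin{equation}\label{hom}
\Lambda(\g)\ot\Lambda(b_m)\longrightarrow T.
\end{equation}

The space $\Hom(Y,\Lambda^p\g)$ is spanned by $1$-manifolds with boundary $Y$, carrying $p$ unlabelled arrows and having no empty circles.
The only relations are that the arrows anticommute and that, in the unoriented case, reversing an arrow changes the sign.
A rotation of a circle with $m$ arrows acts by $(-1)^{m-1}$.
In the unoriented case a reflection acts by $(-1)^{m(m+1)/2}$.
So the circle is non-zero exactly when $m$ is admissible.
It is then odd, and occurs at most once in a non-zero element.
The map \eqref{hom} labels the arrows by $g_1,\dots,g_p$ in all possible orders, with signs.
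Thus it sends an interval with $m$ arrows to $x^m$ and a circle with $m$ arrows to $a_m$.
Comparing with \eqref{ty} we see that \eqref{hom} is an isomorphism.

By lemma \ref{tri} we can apply proposition \ref{red}.
Since $\g$ is self-dual, it gives
$$H^*(\C)\simeq\Hom(\one,\Lambda(\g))\ot\Lambda(f_m),$$
with $f_m$ dual to $b_m$.
By the previous paragraph with $Y=\one$, the first factor is the exterior algebra on the admissible circles $e_m$.
\end{proof}

The Poincar\'e series of $H^*(\OB_t)$ starts as
$$1+z+2z^3+2z^4+2z^5+3z^6+3z^7+6z^8+\dots$$

\section{The partition category}

\subsection{Simplicial sets of subgroups}

\begin{lem}\label{con}
For a non-empty finite set $b$ the simplicial set $M(b)$ is contractible.
\end{lem}
\begin{proof}
An element of $M_n(b)$ is the same as a finitely generated $F_n$-invariant equivalence relation on $F_n\times b$ with transitive quotient.
The join of equivalence relations is a commutative, associative and idempotent operation $\mu$ on $M_n(b)$.
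Induction along a homomorphism takes generators of a relation to generators of the induced relation.
So $\mu$ is a simplicial map.

The set $M_0(b)$ is a point, so $M(b)$ is connected.
Let $\Pi$ be a homotopy group of $M(b)$ based at this point.
The operation $\mu$ induces a homomorphism $\mu:\Pi\times\Pi\to\Pi$ satisfying the same three identities.
Put $\alpha(y)=\mu(y,1)=\mu(1,y)$.
Associativity gives $\alpha(\alpha(y))=\alpha(y)$, and idempotence gives $y=\alpha(y)^2$.
Applying $\alpha$ to the last equation we get $\alpha(y)=\alpha(y)^2$.
Hence $\alpha(y)=1$ and $y=1$.
\end{proof}

\begin{prop}\label{gra}
The homology $H_*(G)$ is one-dimensional and lies in degree $3$.
\end{prop}
\begin{proof}
Consider the bisimplicial set $N_{n,p}=M_n(\{0,\dots,p\})$, whose faces in the second direction forget marked points.
By lemma \ref{con} each $N_{*,p}$ is contractible, so $N$ is contractible.
Let $N'\subset N$ be the bisimplicial subset formed by the marked free orbits.

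For fixed $n$ we have
$$N_{n,*}=\coprod_{S\in M_n(\emptyset)}S^{*+1}/\Aut(S).$$
The simplicial set $S^{*+1}$ is contractible, and $\Aut(S)$ acts on it freely because $S$ is transitive.
So the component of $S$ is a classifying space of $\Aut(S)$.

If $S$ is not free, its core graph is finite and non-empty.
The group $\Aut(S)$ acts freely on the vertices of the core, so it is finite, and the component has the $k$-homology of a point.
Thus the homology of the pair $(N_{n,*},N'_{n,*})$ is $G_n$, placed in degree zero.
Therefore
$$H_j(G)=H_j(N,N')=\widetilde H_{j-1}(N').$$

The simplicial set $N'_{n,*}$ is the classifying space of $F_n$.
Its reduced homology is $k^n$, in degree one.
As $n$ varies these spaces form the reduced chains of the simplicial circle, whose homology is $k$ in degree one.
So $\widetilde H_*(N')$ is $k$ in degree two.
\end{proof}

\subsection{Deformation cohomology of the partition category}

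\begin{thm}\label{pac}
For every $t\in k$ we have $H^*(\Pa_t)\simeq\Lambda(f_3)$ with $\deg f_3=3$.
\end{thm}
\begin{proof}
Let $b_3$ span $H_3(G)$.
By propositions \ref{hol} and \ref{gra}, lemma \ref{con} and the K\"unneth formula
$$T(Y)=\Lambda(b_3)\ot\bigoplus_\pi k=\Lambda(b_3)\ot\Pa_t(Y,\one).$$
Here the summand $\pi$ is spanned by the diagram $\pi$ with no arrows.
So $T$ is the exterior algebra on the object $\one$ placed in degree $3$.
It remains to apply lemma \ref{tri} and proposition \ref{red}.
\end{proof}

\begin{remark}
In the semisimple case $\cO$ is the algebra of functions on the fundamental group of the category, and $T=\Tor^\cO(\one,\one)$.
For a smooth algebraic group this is the exterior algebra on the cotangent space at the identity.
The classes $f_m$ measure the failure of this formula for the groups $GL_t$, $O_t$ and $S_t$.
\end{remark}

\section{Deformations of Deligne categories}

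Here we construct deformations which account for the whole of $H^3$.

\subsection{The families}

Write $\C_t$ for any of the three diagram categories.
Replacing $t$ by $t+s$ gives a symmetric deformation $\C_{t+s}$ over $k[[s]]$.
For the partition category we put $\F=\Pa_{t+s}$.

The Brauer categories have a second parameter.
Let $\tau$ be the crossing of two strands and $\gamma$ the diagram made of a cap and a cup.
In the unoriented case put $\Omega=\tau-\gamma$.
In the oriented case put $\Omega=\tau$ on two equal letters and $\Omega=-\gamma$ on two different letters.
For words $U,V$ define $\Omega_{U,V}\in\End(U\ot V)$ as the sum of these operators over all pairs formed by a point of $U$ and a point of $V$.
This is the usual Casimir element.
It is an infinitesimal braiding, that is, it is natural, symmetric and additive in each argument.

We use two known facts.
There is a Drinfeld associator with rational coefficients and only even terms \cite{dr2,bn},
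$$\Phi(y,z)=1+\tfrac1{24}[y,z]+(\text{terms of degrees }4,6,\dots).$$
Further, if $\Omega$ is an infinitesimal braiding on a symmetric category with symmetry $\sigma$, then $\Phi(h\Omega_{12},h\Omega_{23})$ and $\sigma e^{h\Omega/2}$ are an associator and a braiding \cite{dr2,ca}.
Since $\Phi$ is even, this associator is a power series in $u=h^2$.
Let $\F$ be the category $\C_{t+s}$ over $k[[s,u]]$ with this associator.
After the substitution $u=h^2$ it is the braided category in which the Kontsevich integral gives the HOMFLY-PT or the Kauffman polynomial \cite{lm1,lm2}.

In the next two lemmas $k[\eta]$ is the algebra of dual numbers.

\begin{lem}\label{qua}
Let $\C_t$ be a Brauer category.
If the deformation over $k[\eta]$ induced from $\F$ by $s=\lambda\eta$, $u=\nu\eta$ is trivial, then $\nu=0$.
\end{lem}
\begin{proof}
We attach an invariant $\theta\in A$ to any deformation over $A$.
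Let $H_2$ and $H_3$ be the quotients of $\End(X\ot X)$ and $\End((X\ot X)\ot X)$ by the span of the morphisms which factor through shorter words.
In the oriented case these ideals are zero.
In the unoriented case the ideal for $j=2,3$ is the image of the composition map
$$\Hom(X^{\ot j-2},X^{\ot j})\ot_A\Hom(X^{\ot j},X^{\ot j-2})\to\End(X^{\ot j}).$$
This map is injective modulo $\m$, so it is split injective.
Thus $H_j$ is a flat deformation of the separable algebra $k[S_j]$.
Hence $H_2\simeq A\times A$ and $H_3\simeq A\times A\times\mathrm{Mat}_2(A)$.

Let $p\in H_2$ be the unique idempotent lifting the symmetriser, and let $\alpha$ be the associator.
The elements $p_1=p\ot1$ and $p_2=\alpha^{-1}(1\ot p)\alpha$ of $H_3$ are well defined.
Let $\theta$ be the trace of $p_1p_2$ in the matrix block.
It is clearly preserved by equivalences of deformations.

For $\F$ the algebra $H_3$ is the group algebra of $S_3$, and $\Omega_{12},\Omega_{23}$ become the transpositions $\tau_1,\tau_2$.
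Put $q_i=(1+\tau_i)/2$ and $c=[\tau_1,\tau_2]$.
In the two-dimensional representation $\tr(q_1q_2)=1/4$ and $c^2=-3$.
So modulo $u^2$
$$\theta=\tr(q_1q_2)+\frac u{24}\tr\big(q_1[q_2,c]\big)=\frac14+\frac u{96}\tr(c^2)=\frac14-\frac u{16}.$$
For the trivial deformation $\theta=1/4$, and the lemma follows.
\end{proof}

\begin{lem}\label{dim}
In all three cases the deformation $\C_{t+\eta}$ over $k[\eta]$ is non-trivial.
\end{lem}
\begin{proof}
Suppose that it is trivial, and transport its symmetry to $\C_t\ot k[\eta]$.
We get a symmetry $\sigma'=\sigma(1+\eta\omega)$, for which $X$ has dimension $t+\eta$.
The family $\omega\in E^{2,0}$ is natural.
The hexagon axioms give $\omega_{U\ot V,W}=\omega_{13}+\omega_{23}$ and $\omega_{U,V\ot W}=\omega_{12}+\omega_{13}$, so $\partial\omega=0$.
By theorems \ref{brc} and \ref{pac} we have $H^2(\C_t)=0$.
Hence
$$\omega_{U,V}=1_U\ot a_V-a_{U\ot V}+a_U\ot1_V$$
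for a natural endomorphism $a$ of the identity functor.
Naturality of $a$ gives $\sigma\omega_{U,V}\sigma^{-1}=\omega_{V,U}$.
On the other hand $\sigma'$ is involutive, which gives $\sigma\omega_{U,V}\sigma^{-1}=-\omega_{V,U}$.
So $\omega=0$ and $X$ has dimension $t$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{thm}\label{uni}
Let $t\in k$ be arbitrary.
The family $\Pa_{t+s}$ over $k[[s]]$ is the universal monoidal deformation of $\Pa_t$.
The families $\F$ over $k[[s,u]]$ are the universal monoidal deformations of $\OB_t$ and $\Br_t$.
\end{thm}
\begin{proof}
By lemmas \ref{qua} and \ref{dim} the Kodaira-Spencer map of $\F$ is injective.
By theorems \ref{brc} and \ref{pac} the space $H^3$ has dimension two for the Brauer categories and one for the partition category.
So the map is bijective.
The same theorems give $H^2=0$, and lemma \ref{ks} applies.
\end{proof}

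\begin{cor}
Every monoidal deformation of $\Pa_t$ admits a symmetry.
Every monoidal deformation of $\OB_t$ or $\Br_t$ over $A$ admits a braiding after a square root of one element of $\m$ is adjoined to $A$.
\end{cor}
\begin{proof}
By theorem \ref{uni} the deformation is induced by a homomorphism $\rho$ from $\F$.
The family $\Pa_{t+s}$ is symmetric.
In the other two cases adjoin $h$ with $h^2=\rho(u)$ and use the braiding $\sigma e^{h\Omega/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bn} D. Bar-Natan, On associators and the Grothendieck-Teichmuller group I, Selecta Math. 4 (1998), 183--212.

\bibitem{br} Y. Berest, A. Ramadoss, Derived character maps of groups representations, arXiv:2210.01304.

\bibitem{bry} Y. Berest, A. Ramadoss, W.-K. Yeung, Representation homology of topological spaces, arXiv:1703.03505.

\bibitem{ca} P. Cartier, Construction combinatoire des invariants de Vassiliev-Kontsevich des n{\oe}uds, C. R. Acad. Sci. Paris 316 (1993), 1205--1210.

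\bibitem{cy} L. Crane, D. Yetter, Deformations of (bi)tensor categories, arXiv:q-alg/9612011.

\bibitem{da} A. Davydov, Twisting of monoidal structures, arXiv:q-alg/9703001.

\bibitem{de} A. Davydov, M. Elbehiry, Deformation cohomology of Schur-Weyl categories. Free symmetric categories, arXiv preprint, August 2019.

\bibitem{dl} P. Deligne, La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem{dr} V. Drinfeld, Quasi-Hopf algebras, Leningrad Math. J. 1 (1990), 1419--1457.

\bibitem{dr2} V. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. 2 (1991), 829--860.

\bibitem{el} J. Elgueta, Cohomology and deformation theory of monoidal 2-categories I, arXiv:math/0204099.

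\bibitem{egno} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, Tensor categories, Amer. Math. Soc., 2015.

\bibitem{es} P. Etingof, A. Snowden, Deformations of symmetric tensor categories, work in progress, as cited in \cite{ss}.

\bibitem{kw} D. Kazhdan, H. Wenzl, Reconstructing monoidal categories, Adv. Soviet Math. 16, part 2 (1993), 111--136.

\bibitem{lm1} T. Le, J. Murakami, Kontsevich's integral for the Homfly polynomial and relations between values of multiple zeta functions, Topology Appl. 62 (1995), 193--206.

\bibitem{lm2} T. Le, J. Murakami, Kontsevich's integral for the Kauffman polynomial, Nagoya Math. J. 142 (1996), 39--65.

\bibitem{mi} J. Milnor, On the construction $FK$, in: J. F. Adams, Algebraic topology: a student's guide, Cambridge Univ. Press, 1972.

\bibitem{ps} P. Panero, B. Shoikhet, The category $\Theta_2$, derived modifications, and deformation theory of monoidal categories, arXiv:2210.01664.

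\bibitem{pa} F. Patras, L'alg\`ebre des descentes d'une big\`ebre gradu\'ee, J. Algebra 170 (1994), 547--566.

\bibitem{pt} S. Pimenov, A. Toledo, Tensor-Hochschild complex, arXiv:2505.14545.

\bibitem{pr} C. Procesi, The invariant theory of $n\times n$ matrices, Adv. Math. 19 (1976), 306--381.

\bibitem{pp} D. Puder, O. Parzanchevski, Measure preserving words are primitive, J. Amer. Math. Soc. 28 (2015), 63--97.

\bibitem{sas} S. Sam, A. Snowden, The representation theory of Brauer categories I: triangular categories, Appl. Categ. Structures 30 (2022).

\bibitem{ss} N. Snyder, B. Spencer, Skein theory and deformations, arXiv:2609.19329.

\bibitem{st} J. Stallings, Topology of finite graphs, Invent. Math. 71 (1983), 551--565.

\bibitem{tw} I. Tuba, H. Wenzl, On braided tensor categories of type $BCD$, J. Reine Angew. Math. 581 (2005), 31--69.

\bibitem{ye} D. Yetter, Braided deformations of monoidal categories and Vassiliev invariants, Contemp. Math. 230 (1998), 117--134.

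\end{thebibliography}
\end{document}
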